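# Exact Line Shape of Magnon-Polarons in the Lightly Doped Fermi-Hubbard Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mobile charges shift and damp the spin waves of a magnetic insulator. Raman spectroscopy of a hole-doped, spin-polarized Fermi-Hubbard gas has revealed the resulting quasiparticle, the magnon-polaron, whose energy shift depends strongly on momentum [1]. Its spectrum has so far been described by variational approximations. Here we derive the line shape in the low-doping limit, with proof, for every repulsion $U>0$ and every positive temperature on the square lattice. The line is a Lorentzian. Its shift and width are the doping times the real and imaginary parts of a thermally averaged three-body scattering amplitude, which includes hole exchange and breakup of the magnon. At strong coupling we obtain this amplitude in closed form. It shows that the weak shift observed at the $X$ point is not generic: at low temperature the shifts at $X$ and $M$ are positive and asymptotically equal.

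---

A flipped spin in a polarized band insulator is a bound state of a minority fermion and a majority hole. Prichard *et al.* injected such magnons into a hole-doped lattice gas at $U/t\approx6$–$16$ and $T/t\approx1.9$ [1]. With doping, the resonance moved rapidly at $M=(\pi,\pi)$ and stayed nearly fixed at the $X$ point. A non-Gaussian variational calculation reproduced these energies but gave lines narrower than the measured ones, a difference attributed mainly to the trap. Separating intrinsic from technical broadening calls for a result that does not depend on an ansatz.

Ground-state energies of this problem are now known accurately from two-particle-hole wavefunctions and diagrammatic Monte Carlo [2]. Polaron spectra obey a formally exact hierarchy, which must be truncated in practice [3]. The idea that a dilute gas shifts and broadens a line through the forward scattering amplitude is Baranger's impact approximation [4], which has also been applied to cold-atom impurities [5]. The low-density limit was proved for an $N$-level system fixed in space [6]. For lattice fields, exponential damping has been proved at weak coupling, in four or more dimensions and for short kinetic times [7,8].

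The magnon lies outside these results. It recoils, it is strongly coupled, it can exchange its hole or dissociate, and in two dimensions the amplitude for a repeated collision decays too slowly to be integrable. We show that the impact formula nevertheless becomes exact.

We set $\hbar=t=a=1$ and normalize Brillouin-zone integrals to one. Majority holes $h_x=(-1)^xc^\dagger_{x\uparrow}$ have Hamiltonian $H_0$, with dispersion $\epsilon_q=-2(\cos q_x+\cos q_y)$. They start in the Gibbs state $\rho\propto z^{\hat N}e^{-\beta H_0}$, with density $\delta$. After absorbing a staggered sign into the minority fermion, at position $\hat x$, the Hubbard Hamiltonian reads

$$H=H_0+H_1-Un_{\hat x},\qquad H_1=U-\epsilon_{\hat p},\qquad n_x=h_x^\dagger h_x. \tag{1}$$

The Raman beams apply $S^-_x=|x\rangle h_x^\dagger$ and measure the dynamical spin structure factor $S(k,d\nu)$. We write $H_n$ for $H$ restricted to the space $\mathcal H_n$ of the minority fermion and $n-1$ holes.

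Without doping, the magnon energy and Raman weight follow from

$$1=U\!\int\!\frac{dp}{E_k(p)-\omega_k},\qquad \frac1{Z_k}=U^2\!\int\!\frac{dp}{[E_k(p)-\omega_k]^2},\qquad E_k(p)=U+\epsilon_p-\epsilon_{k-p}. \tag{2}$$

Let $\mathcal J|k,q\rangle\in\mathcal H_3$ be the antisymmetrized product of a magnon $k$ and a hole $q$. Define $H^0=\omega_k+\epsilon_q$ and $W=H_3\mathcal J-\mathcal JH^0$. The wave operator is $\Omega=\lim_{s\to\infty}\Omega_s$, where $\Omega_s=e^{-iH_3s}\mathcal Je^{iH^0s}$. The forward amplitude and its thermal average are

$$\mathcal T(k,q)=\langle k,q|W^\dagger\Omega|k,q\rangle=\langle k,q|W^\dagger\mathcal J+W^\dagger(\omega_k+\epsilon_q+i0-H_3)^{-1}W|k,q\rangle,$$

$$\Sigma(k)=\Delta_k-i\Gamma_k=\frac{1}{I_0(2\beta)^2}\int dq\,e^{-\beta\epsilon_q}\,\mathcal T(k,q). \tag{3}$$

The delta function of total momentum is removed, and $I_0$ is a Bessel function. Let $G(k,\tau)$ be the propagator of the magnon in the doped system.

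**Theorem.** *Fix $U>0$ and $0\le\beta<\infty$. Then $\Sigma$ is square integrable and $\Gamma_k\ge0$ almost everywhere. For every $\theta<\infty$,*

$$\lim_{\delta\to0}\ \sup_{0\le\tau\le\theta/\delta}\int dk\,\Big|G(k,\tau)-e^{-i[\omega_k+\delta\Sigma(k)]\tau}\Big|=0. \tag{4}$$

*For every continuous $\varphi$ of compact support,*

$$\int\varphi\Big(\frac{\nu-\omega_k}{\delta}\Big)S(k,d\nu)\ \longrightarrow\ \frac{Z_k}{\pi}\int d\xi\,\frac{\varphi(\xi)\,\Gamma_k}{(\xi-\Delta_k)^2+\Gamma_k^2}\quad\text{in }L^1(dk). \tag{5}$$

*If $\Gamma_k=0$, the Lorentzian is read as a point mass.*

The magnon-polaron therefore has energy $\omega_k+\delta\Delta_k$, half-width $\delta\Gamma_k$ and weight $Z_k$. The result holds in the thermodynamic limit and for any fixed number of mean free times. The main step of the proof shows that a hole about to collide with the magnon has no memory of an earlier encounter (Methods). It requires no assumption about three-body bound states or asymptotic completeness.

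At strong coupling the collision can be solved explicitly. The underlying problem of one hole and one flipped spin goes back to Nagaoka [9,10]. Let $g_{ij}=\int dp\,e^{i(ip_x+jp_y)}/(\epsilon_q+i0-\epsilon_p)$, with integers $i,j$ inside the parentheses, and put

$$\gamma_s=-g_{10}/g_{00},\qquad \gamma_p=g_{00}-g_{20},\qquad \gamma_d=g_{00}+g_{20}-2g_{11}.$$

On the four neighbors $e$ of the magnon, let $\gamma$ be the matrix with these eigenvalues in the $s$, $p$ and $d$ channels. Let $(Q\psi)(e)=e^{iK\cdot e}\psi(-e)$ with $K=k+q$, and let $v(e)=1-e^{ik\cdot e}$. As $U\to\infty$, $\mathcal T$ converges in $L^2$ to

$$\mathcal T_\infty(k,q)=2\sum_{\mu=x,y}[\cos q_\mu-\cos(q_\mu-k_\mu)]+v^\dagger(\gamma^{-1}+Q)^{-1}v. \tag{6}$$

Its thermal average $\Sigma_\infty(k)$ is continuous and has strictly positive width for every $k\ne0$. At $X=(\pi,0)$ and at $M$,

$$\mathcal T_X=4\cos q_x+\frac{8A_y}{A_xA_y-\gamma_-^2},\qquad \mathcal T_M=4(\cos q_x+\cos q_y)+\frac{8(A_x+A_y-2\gamma_-)}{A_xA_y-\gamma_-^2}, \tag{7}$$

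where $\gamma_\pm=\tfrac12(\gamma_s^{-1}\pm\gamma_d^{-1})$ and $A_\mu=\gamma_++(\cos K_\mu-\gamma_p)/(1-\gamma_p\cos K_\mu)$.

These formulas refine the explanation of the flat $X$-point resonance, which Ref. [1] traced to a vanishing mean-field interaction. At low temperature Eq. (7) gives

$$\Sigma_\infty=\frac{4\pi}{\ln(32\beta)+C_E+c+i\pi}+O(\ln^{-3}\beta),\qquad c_M=-\frac\pi2,\quad c_X=\frac{\pi(4-\pi)}{2\pi-4}, \tag{8}$$

where $C_E$ is Euler's constant. Both shifts are positive and their ratio tends to one. A corresponding logarithm appears in the ground-state energy at $M$ [2].

The two points behave differently at thermal collision energies. Take $q=(\pi/3,\pi/3)$, whose energy $-2t$ is close to the mean energy of a dilute hole at $T=1.9t$. Tabulated elliptic integrals give

$$\mathcal T_M\approx(1.85-5.71i)\,t,\qquad \mathcal T_X\approx(-0.45-2.04i)\,t.$$

The first terms of Eq. (7) alone would give $4t$ and $2t$. Repeated scattering removes the repulsion at $X$, leaves a positive shift at $M$, and produces widths larger than the shifts. These values illustrate a single collision at $U=\infty$ and are not a thermal average.

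In summary, the position, width and weight of the magnon-polaron line at low doping are fixed exactly by few-body quantities, at any interaction strength. The result has limits. Convergence is in the mean over $k$, so values at $X$ and $M$ refer to arbitrarily narrow momentum windows. The theorem does not cover degenerate holes at $T=0$, give the size of corrections at a given doping, or resolve the order-$\delta$ loss of weight from a fixed frequency window.

Looking ahead, a numerical solution of Eq. (3) at the experimental $U/t$ would give the intrinsic linewidth with no adjustable parameter. We have not carried it out. In a uniform trap, the low-doping slopes of the line center and width would measure the complex magnon-hole scattering amplitude directly.

## References

[1] M. L. Prichard *et al.*, arXiv:2502.06757.
[2] G. Pascual and K. Van Houcke, arXiv:2611.26304.
[3] H. Hu, J. Wang and X.-J. Liu, arXiv:2403.09064.
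[4] M. Baranger, Phys. Rev. **112**, 855 (1958).
[5] J. Etrych *et al.*, arXiv:2508.06493.
[6] R. Dümcke, Commun. Math. Phys. **97**, 331 (1985).
[7] J. Lukkarinen and H. Spohn, Invent. Math. **183**, 79 (2011).
[8] P. S. Madsen, P. T. Nam, H. Spohn and M.-B. Tran, arXiv:2605.13499.
[9] Y. Nagaoka, Phys. Rev. **147**, 392 (1966).
[10] A. Barbieri, J. A. Riera and A. P. Young, Phys. Rev. B **41**, 11697 (1990).
[11] M. Reed and B. Simon, *Methods of Modern Mathematical Physics*, Vols. III and IV.
[12] T. Morita and T. Horiguchi, J. Math. Phys. **12**, 986 (1971).

# Methods

Constants $C$ may depend on $U$, $\beta$ and the fixed test vectors $w,f$, but not on $\delta$ or on times. We write $h^\dagger(f)=\sum_xf(x)h^\dagger_x$ and use $\delta_x$ for a site vector. The symbol $\operatorname{tr}$ denotes the trace per site of a translation-invariant operator. Manipulations of $\rho$ are done on a torus. They pass to the infinite lattice because the bounds are uniform in its size and the dynamics at fixed time is quasi-local.

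## Two-body problem

Define $b:\ell^2(\mathbb Z^2)\to\mathcal H_2$ by $b\delta_x=|x\rangle h_x^\dagger|0\rangle$. At momentum $k$, $H_2$ is the rank-one perturbation $E_k-U|b_k\rangle\langle b_k|$.

The density of states $\varrho$ of $E_k$ is a convolution of two arcsine laws. Their half-widths $a\ge a'$ are the numbers $4|\sin(k_\mu/2)|$. Throughout the band,

$$\varrho\ge1/(2\pi a).$$

If $|E-U|+a'\le a$, this holds because the wider law is at least $1/(\pi a)$. Otherwise, keep one endpoint singularity of each law and use $\int_0^1dy/\sqrt{y(1-y)}=\pi$ to get $\varrho\ge1/(2\pi\sqrt{aa'})$. This bound has two consequences.

**(a)** Equation (2) has one solution below the band, with a gap of at least $8/(e^{8\pi/U}-1)$. The eigenvector, proportional to $1/(E_k-\omega_k)$, is analytic in both momenta. It defines an isometry $m:\ell^2\to\mathcal H_2$ with $H_2m=m\omega$ and $m^\dagger b=\sqrt Z$. The kernel $m(x,y)=(m\delta_0)(x,y)$ decays exponentially.

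**(b)** With $\mathcal R(\zeta)=\int dp\,(E_k-\zeta)^{-1}$, the resolvent of $H_2$ in the state $b_k$ is $\mathcal R/(1-U\mathcal R)$. The continuum part of $b_k$ is therefore absolutely continuous, with density at most $1/(\pi^2U^2\varrho)\le C$. Let $P_c=1-mm^\dagger$. Plancherel's theorem gives, for any $\ell^2$-valued function $\psi(s)$, the Kato smoothness bound

$$\Big\|\int ds\,e^{-iH_2s}P_cb\,\psi(s)\Big\|^2\le C\int ds\,\|\psi(s)\|^2. \tag{S1}$$

Put $w_{xy}=|x\rangle h_y^\dagger h_x^\dagger|0\rangle$. Then

$$W(u\otimes f)=-U\sum_{x,y}(mu)(x,y)\,f(x)\,w_{xy}.$$

For smooth wave packets with disjoint velocity supports, $\|We^{iH^0s}(u\otimes f)\|$ decays faster than any power of $s$. Such packets span a dense set, so the isometry $\Omega$ exists by Cook's method [11]. The precise meaning of Eq. (3) is the partial trace of $W^\dagger\Omega$ over the thermal hole:

$$\langle\delta_0,\Sigma u\rangle=-\frac U{I_0(2\beta)^2}\sum_{x,y}\overline{m(x,y)}\,\langle w_{xy},\Omega(u\otimes e^{-\beta\epsilon}\delta_x)\rangle. \tag{S2}$$

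The right side is bounded by $C\|u\|$, so $\Sigma\in L^2$.

## Few-body states in the thermal gas

Consider operators that map the hole Fock space to the sector with one minority fermion. Give them the inner product $(A,B)=\operatorname{Tr}\rho A^\dagger B$, with norm $\|\cdot\|_\beta$. The Liouvillian $\mathcal LA=HA-AH_0$ is self-adjoint.

For $w\in\mathcal H_n$, let $[w]$ be the pure creation operator with $[w]|0\rangle=w$. All hole occupations are at most $C\delta$, so Wick's theorem gives, for $n\le4$,

$$\|[w]\|_\beta\le\|w\|,\qquad\|[w]h(f)\|_\beta\le C\sqrt\delta\,\|w\|\|f\|.$$

Normal ordering gives $\mathcal L[w]=[H_nw]-U\sum_x|x\rangle\langle x|\,[w]\,n_x$. Hence, for $n\le3$,

$$\|\mathcal L[w]-[H_nw]\|_\beta\le C\sqrt\delta\|w\|,\qquad\|e^{i\mathcal Ls}[w]-[e^{iH_ns}w]\|_\beta\le C\sqrt\delta\,|s|\,\|w\|. \tag{S3}$$

Let $\Psi_u(\tau)=e^{-i\mathcal L\tau}[mu]$. The propagator $G(k,\tau)$ is the Fourier multiplier of the contraction $G_\tau$ defined by $\langle u',G_\tau u\rangle=([mu'],\Psi_u(\tau))$.

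Define $\psi_u\in\mathcal H_2$ by $\langle w,\psi_u\rangle=([w],\Psi_u(\tau))$. Applying (S3) on both sides of this product gives $\|H_2\psi_u-\psi_{\omega u}\|\le C\sqrt\delta\|u\|$. The map $u\mapsto\psi_u$ commutes with translations, so the gap in (a) implies, at all times,

$$\|\psi_u-mG_\tau u\|\le C\sqrt\delta\,\|u\|. \tag{S4}$$

Finally, define $\mathcal E_\tau:\ell^2\otimes\ell^2\to\mathcal H_3$ by

$$\langle w,\mathcal E_\tau(u\otimes f)\rangle=([w],\Psi_u(\tau)h^\dagger(f))=([w],e^{-i\mathcal L\tau}[\mathcal J(u\otimes e^{i\epsilon\tau}f)]).$$

The last form shows that $\|\mathcal E_\tau\|\le\|\mathcal J\|\le\sqrt2$. The operator

$$D_\tau=\mathcal E_\tau-\mathcal J(G_\tau\otimes1)$$

measures the correlation between the magnon and an extra hole.

## Close encounters

Let $\Pi_R$ project $\mathcal H_3$ onto configurations with both holes within distance $R\ge1$ of the minority fermion. An overline denotes an average over a parameter $s$. The *ensemble* of a family $w_s$ is $\overline{\sum_x|w_{s,x}\rangle\langle w_{s,x}|}$, where $w_{s,x}$ is the translate of $w_s$ by $x$.

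**Lemma 1.** *If the ensemble of $w_s$ is at most $\mu\Pi_R$, then for all $\sigma,r,r'$,*

$$\overline{\|h_{\hat x+r}h_{\hat x+r'}e^{i\mathcal L\sigma}[w_s]\|_\beta^2}\le C\mu\,(1+\delta R^6).$$

*Proof.* Put $A=h_{\hat x+r}h_{\hat x+r'}e^{iH\sigma}$. The left side is the average of a positive, translation-invariant quadratic form in $w_s$. It is therefore at most

$$\mu\sum_{|y|,|y'|\le R}\|Ah^\dagger_{\hat x+y}h^\dagger_{\hat x+y'}\rho^{1/2}\|_2^2,$$

where $\|\cdot\|_2$ is the Hilbert–Schmidt norm per site. We move $\rho^{1/2}$ to the left using

$$h^\dagger(f)\rho^{1/2}=z^{-1/2}\rho^{1/2}h^\dagger(e^{\beta\epsilon/2}f),\qquad A\rho^{1/2}=z\rho^{1/2}\tilde A.$$

The operator $\tilde A$ is bounded uniformly in $\sigma$. Indeed,

$$e^{\beta H_0/2}e^{iH\sigma}e^{-\beta H_0/2}=(e^{\beta H_0/2}e^{-\beta H/2})\,e^{iH\sigma}\,(e^{\beta H/2}e^{-\beta H_0/2}).$$

Each bracket is a Dyson series in $e^{\lambda H_0}(H-H_0)e^{-\lambda H_0}$ with $|\lambda|\le\beta/2$, and this operator has norm at most $4+U+Ue^{4\beta}$.

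The powers of $z$ cancel. Let $\mathcal N$ count the holes in the span of the $O(R^2)$ modes $e^{\beta\epsilon/2}\delta_{\hat x+y}$. The sum over $y,y'$ is then at most $C\operatorname{tr}[\rho\,\tilde A\,\mathcal N(\mathcal N-1)\tilde A^\dagger]$. Now use

$$\mathcal N(\mathcal N-1)\le2+\mathcal N(\mathcal N-1)(\mathcal N-2).$$

The first term contributes a constant. In an orthonormal basis of the span, the second gives $O(R^6)$ terms of the form $\|\rho^{1/2}\tilde Ah^\dagger h^\dagger h^\dagger\|_2^2$. Moving $\rho^{1/2}$ back to the right bounds each by $Cz^{-2}z^3\le C\delta$. ∎

## Absence of recollisions

Call $f$ *regular* if $\hat f$ is smooth and vanishes near the lines $\cos q_x\cos q_y=0$. Regular vectors are dense in $\ell^2$. The Hessian of $\epsilon$ is nondegenerate on the support of $\hat f$, so stationary phase gives

$$\sup_x|f_s(x)|\le C/(1+|s|),\qquad f_s=e^{i\epsilon s}f. \tag{S5}$$

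We also write $u_s=e^{i\omega s}u$. From now on the overline is the average over $s\in[L,2L]$.

**Lemma 2.** *Let $w\in\mathcal H_3$ have finite support and let $f$ be regular. For $1\le L\le\delta^{-1/6}$, all $\tau\ge0$ and all $u$ with $|\hat u|\le1$,*

$$\Big|\overline{\langle e^{iH_3s}w,\,D_\tau(u_s\otimes f_s)\rangle}\Big|\le CL^{-1/72}\ln(2+\tau).$$

*Proof.* **Step 1: remove the slowly escaping part.** Since propagation has finite speed, we may replace $e^{iH_3s}w$ by $w_s=\Pi_Re^{iH_3s}w$ with $R=CL$. The error is $O(e^{-L})$.

Let $N$ be the ensemble of $w_s$, and let $\Pi$ be its spectral projection onto values above $L^{-1/2}$. Since $\operatorname{tr}N\le C$, we have $\operatorname{tr}\Pi\le CL^{1/2}$.

Let $N'$ be the ensemble of $u_s\otimes f_s$. Its square has trace equal to the double time average of

$$\sum_x|\langle u_s,u_{s',x}\rangle|^2\,|\langle f_s,f_{s',x}\rangle|^2.$$

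The first factor sums to $\int|\hat u|^4\le1$. The second is at most $C(1+|s-s'|)^{-2}$, by the same stationary-phase bound as (S5). Thus $\operatorname{tr}N'^2\le C/L$, and

$$\Big|\overline{\langle\Pi w_s,D_\tau(u_s\otimes f_s)\rangle}\Big|^2\le C\operatorname{tr}(D_\tau^\dagger\Pi D_\tau N')\le C(\operatorname{tr}\Pi)^{1/2}(\operatorname{tr}N'^2)^{1/2}\le CL^{-1/4}.$$

This part contributes $O(L^{-1/8})$.

The remainder $w'_s=(1-\Pi)w_s$ has ensemble at most $L^{-1/2}\Pi_R$. In the rest of the proof, inner products and squared norms include the average over $s$. Set

$$\Phi(\sigma)=e^{i\mathcal L\sigma}[w_s'],\qquad\Psi(\sigma)=\Psi_{u_s}(\tau-\sigma).$$

Both have bounded norm. Since $\delta R^6\le C$, Lemma 1 gives

$$\eta:=\sup_{\sigma,r,r'}\|h_{\hat x+r}h_{\hat x+r'}\Phi(\sigma)\|_\beta^2\le CL^{-1/2}. \tag{S6}$$

**Step 2: commute the extra hole through the evolution.** This step is a version of the standard pull-through formula. Let

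$$\alpha(\sigma)=(\Phi(\sigma),h^\dagger(f_{s+\sigma})\Psi(\sigma)).$$

At $\sigma=\tau$, $h^\dagger$ anticommutes with $[mu_s]$, so $\alpha(\tau)=-\langle w_s',\mathcal E_\tau(u_s\otimes f_s)\rangle$.

At $\sigma=0$, move $h^\dagger$ into the bra and use $h(f)[w]=[h(f)w]+[w]h(f)$. With (S4), this gives

$$\alpha(0)=-\langle w_s',\mathcal J(G_\tau u_s\otimes f_s)\rangle+O(\sqrt\delta).$$

It remains to bound $\alpha(0)-\alpha(\tau)$. By Eq. (1),

$$\alpha'(\sigma)=iU\,(\Phi(\sigma),f_{s+\sigma}(\hat x)h^\dagger_{\hat x}\Psi(\sigma)).$$

The bound (S5) alone gives a logarithmically divergent integral, so we need a further gain.

**Step 3: two inequalities.** A map $Y:\mathcal H_1\to\mathcal H_2$, which may depend on $s$, extends to any number of holes as

$$\hat Y=\sum_{r,r',x}y_{rr'}(x)\,|x+r\rangle\langle x|\,h^\dagger_{x+r'}.$$

Put $|Y|_1=\sum_{r,r'}\sup_{x,s}|y_{rr'}(x)|$, and let $\|Y\|$ be the supremum over $s$ of the two-body operator norm. Then

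$$[H,\hat Y]=\widehat{H_2Y-YH_1}-U\sum y_{rr'}(x)\,|x+r\rangle\langle x|\,h^\dagger_{x+r'}(n_{x+r}-n_x). \tag{S7}$$

The last term has two creation operators on its left. By (S6), its matrix element between $\Phi$ and $\Psi$ is at most $C|Y|_1\eta^{1/2}$.

Next let $\chi=\hat Y^\dagger\Phi$, so that $\|h_{\hat x+r}\chi\|_\beta\le|Y|_1\eta^{1/2}$ for all $r$. Normal ordering $\hat Y^\dagger\hat Y$ gives $Y^\dagger Y$ and an exchange term. Therefore

$$\|\hat Y\chi\|_\beta^2\le\|Y\|^2\|\chi\|_\beta^2+|Y|_1^4\,\eta.$$

Since $\|\chi\|_\beta^2=(\Phi,\hat Y\chi)\le C\|\hat Y\chi\|_\beta$, we obtain

$$\|\hat Y^\dagger\Phi\|_\beta\le C\big(\|Y\|+|Y|_1\eta^{1/4}\big). \tag{S8}$$

**Step 4: integrate over blocks.** Divide $[0,\tau]$ into blocks of length $\lambda=L^{1/36}$, the last possibly shorter. On a block $[\sigma,\sigma+\lambda']$, the hole wavefunction is bounded by $F=C/(L+\sigma)$. For $0\le s_2\le s_1\le\lambda'$, define

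$$Y_{s_1s_2}=e^{-iH_2s_2}\,b\,f_{s+\sigma+s_1}\,e^{iH_1s_2},$$

where $f$ acts by multiplication.

Finite speed and the Cauchy–Schwarz inequality bound the $\ell^1$ norms of the two propagator kernels by $C\lambda^2$ and $C\lambda$. Hence $|Y_{s_1s_2}|_1\le C\lambda^3F$.

Differentiate $(\Phi(\sigma+s_1-s_2),\hat Y_{s_1s_2}\Psi(\sigma+s_1-s_2))$ with respect to $s_2$. Only the last term of (S7) survives. At $s_2=0$ the expression equals $\alpha'(\sigma+s_1)/(iU)$. Integrating over $s_2$ and $s_1$ gives

$$\alpha(\sigma+\lambda')-\alpha(\sigma)=iU(\Phi(\sigma),\hat Y\Psi(\sigma))+O(\lambda^5F\eta^{1/2}),\qquad Y=\int_0^{\lambda'}Y_{s_1s_1}\,ds_1.$$

We now bound $\|Y\|$. By (S1), $\|P_cY\|\le C\lambda^{1/2}F$. For the bound-state part, Duhamel's formula gives

$$iUY\psi=e^{-iH_2\lambda'}(e^{iH_1\lambda'}\psi\otimes f_{s+\sigma+\lambda'})-\psi\otimes f_{s+\sigma}.$$

The kernel of $m$ is summable, so $\|m^\dagger(\psi\otimes f)\|\le C\|\psi\|\sup|f|$. Thus $\|m^\dagger Y\|\le CF$, and $\|Y\|\le C\lambda^{1/2}F$.

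We also have $|Y|_1\le C\lambda^4F$. By (S8), each block contributes at most $CF(\lambda^{1/2}+\lambda^5\eta^{1/4})$. The values of $F$ sum to at most $C\lambda^{-1}\ln(2+\tau)$. The total is at most

$$C(\lambda^{-1/2}+\lambda^4L^{-1/8})\ln(2+\tau)\le CL^{-1/72}\ln(2+\tau).\qquad∎$$

**Uniform approach to the scattering state.** Let $\delta\to0$ in Lemma 2 at fixed $L$ and $\tau$, with $u$ replaced by $u_\tau$. By (S3), the result is the same bound for $\overline{\langle w,(\Omega_{s+\tau}-\Omega_s)(u\otimes f)\rangle}$. The choices $\tau=L$ and $\tau=2L$ compare the average over $[L,2L]$ with the average over $[2L,4L]$. These errors are summable over dyadic scales. Therefore

$$\overline{\langle w,\Omega_s(u\otimes f)\rangle}\to\langle w,\Omega(u\otimes f)\rangle\quad\text{as }L\to\infty,\text{ uniformly for }|\hat u|\le1. \tag{S9}$$

## Kinetic equation and Raman spectrum

Let $\tilde G_\tau=e^{i\omega\tau}G_\tau$. Differentiate $\langle\delta_0,\tilde G_\tau u\rangle=([m\delta_0],\Psi_{u_\tau}(\tau))$. Only the normal-ordering remainder of $\mathcal L[m\delta_0]$ contributes. Use $\rho h_x^\dagger=zh^\dagger(e^{-\beta\epsilon}\delta_x)\rho$ and cyclicity of the trace to obtain the exact equation

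$$i\partial_\tau\langle\delta_0,\tilde G_\tau u\rangle=-Uz\sum_{x,y}\overline{m(x,y)}\,\langle w_{xy},\mathcal E_\tau(u_\tau\otimes e^{-\beta\epsilon}\delta_x)\rangle. \tag{S10}$$

Here, as in (S2), the bar on $m$ is complex conjugation. We have $z=\delta\,I_0(2\beta)^{-2}[1+O(\delta)]$, so $\|\partial_\tau\tilde G\|_{L^2}\le C\delta$.

Because $\mathcal E_\tau$ and $\Omega$ are bounded, we may truncate the sums in (S2) and (S10) and replace each $e^{-\beta\epsilon}\delta_x$ by a regular $f$. The error in (S10) is an arbitrarily small multiple of $\delta$, uniformly in $\tau$.

Take $L=\delta^{-1/6}$, $\tau_0\le\theta/\delta$ and $|\hat u|\le1$. By (S3),

$$\langle w,\mathcal E_{\tau_0+s}(u_{\tau_0+s}\otimes f)\rangle=\langle e^{iH_3s}w,\mathcal E_{\tau_0}(u_{\tau_0+s}\otimes f_s)\rangle+O(\sqrt\delta L).$$

Average over $s\in[L,2L]$. Lemma 2 replaces $\mathcal E_{\tau_0}$ by $\mathcal J(G_{\tau_0}\otimes1)$, with error $O(\delta^{1/432}\ln(1/\delta))$. Equation (S9) then turns the average into $\langle w,\Omega(\tilde G_{\tau_0}u\otimes f)\rangle+o(1)$.

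Comparing with (S2) and taking the supremum over $|\hat u|\le1$ gives

$$\|\tilde G_{\tau_0+2L}-\tilde G_{\tau_0+L}+i\delta L\,\Sigma\,\tilde G_{\tau_0}\|_{L^1}=o(\delta L),$$

uniformly in $\tau_0$. Sum over consecutive windows, using $\tilde G_0=1+O(\delta)$, $\Sigma\in L^2$ and the bound on $\partial_\tau\tilde G$. The result is

$$\tilde G_\tau=1-i\delta\,\Sigma\int_0^\tau\tilde G_{\tau'}\,d\tau'+o(1)\quad\text{in }L^1,\text{ uniformly for }\tau\le\theta/\delta.$$

On each set $\{|\Sigma|\le\Lambda\}$, Grönwall's inequality gives convergence to $e^{-i\delta\Sigma\tau}$. Since $|\tilde G|\le1$, it follows that $\Gamma_k\ge0$ almost everywhere. The complement of this set contributes at most twice its measure, which vanishes as $\Lambda\to\infty$. This proves Eq. (4).

A Fourier transform of Eq. (4) gives Eq. (5) for the spectral measure of $[m]$, without the factor $Z_k$. This holds first for smooth $\varphi$, and then for continuous $\varphi$ by uniform approximation.

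The measure $S(k,d\nu)$ is instead the spectral measure of $[b]$. By the gap, $b=m\sqrt Z+H_2m'-m'\omega$ with $m'$ bounded and translation invariant. Hence, by (S3),

$$[bu]=[m\sqrt Z\,u]+(\mathcal L-\omega)[m'u]+O(\sqrt\delta\,\|u\|),$$

where $\omega$ is evaluated at the total momentum. In a spectral window $|\mathcal L-\omega|\le C\delta$, the last two terms are $O(\sqrt\delta\,\|u\|)$. This proves Eq. (5). ∎

## Strong-coupling amplitude

At $U=\infty$, one hole stays on the minority site. Let $\psi(r)$, $r\ne0$, be the amplitude of $|x\rangle h_x^\dagger h^\dagger_{x+r}|0\rangle$ at total momentum $K$. The Hamiltonian is hopping of amplitude $-1$ on the punctured lattice, plus the exchange term $-Q$. Acting on $e^{iq\cdot r}$, this Hamiltonian minus $\epsilon_q$ gives the source $v$.

On the four neighbors, the resolvent of the punctured lattice is $g_{e-e'}-g_eg_{e'}/g_{00}$. With $E=\epsilon_q$, the lattice equations are

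$$Eg_{00}+4g_{10}=1,\qquad Eg_{10}+g_{00}+2g_{11}+g_{20}=0.$$

They identify this resolvent with $\gamma$. Including the exchange gives $(\gamma^{-1}+Q)^{-1}$, which proves Eq. (6) for the projected model.

In terms of complete elliptic integrals of parameter $\kappa=E^2/16$ [12],

$$2\pi g_{00}=\operatorname{sgn}(E)\,\mathsf K(\kappa)-i\mathsf K(1-\kappa),$$

$$2\pi g_{11}=\operatorname{sgn}(E)\,[\mathsf K(\kappa)-2\mathsf E(\kappa)]-i[2\mathsf E(1-\kappa)-\mathsf K(1-\kappa)].$$

**Bounds.** For $0<|E|<4$, all three $\operatorname{Im}\gamma_\alpha^{-1}$ are positive. For $p$ and $d$ this follows from their positive spectral densities. For $s$ it follows from $\gamma_s^{-1}=-4/(g_{00}^{-1}-E)$. Since $Q$ is Hermitian, $\operatorname{Im}\mathcal T_\infty<0$ whenever $v\ne0$, that is, whenever $k\ne0$.

Near $E=0$ these imaginary parts are at least $C^{-1}\ln^{-2}|E|$. Near $E=-4$,

$$\gamma_p\to\tfrac2\pi-1,\qquad\gamma_d\to1-\tfrac4\pi,\qquad\gamma_s^{-1}=-1+\zeta+O(|E+4|),\qquad\zeta=\frac1{1+4g_{00}}.$$

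Since $\|Q\|=1$, the Hermitian part of $\gamma^{-1}+Q$ is then below $-1/(C|\ln|E+4||)$. The upper band edge is symmetric.

Thus $\|(\gamma^{-1}+Q)^{-1}\|\le C(1+\ln^2d)$, where $d$ is the distance from $E$ to $\{0,\pm4\}$. The bound is uniform in $K$ and also holds just above the real axis. Dominated convergence gives the continuity of $\Sigma_\infty$. The bound also excludes singular spectrum for the four neighbor sites, because the whole spectrum lies in $[-4,4]$.

**The limit $U\to\infty$.** Perturbation theory gives $\omega\to0$ with all derivatives. For $r\ne0$ it also gives $Um_k(r)\to v(r)$ in $\ell^1$, uniformly in $k$. Cook's integral therefore converges uniformly in large $U$ on a dense set of packets. At fixed time, the dynamics converges to the projected dynamics. Hence $\Omega\to\Omega_\infty$ strongly.

At fixed $K$ the projected problem is a finite-rank perturbation of free hopping. By the Kato–Rosenblum theorem [11], the range of $\Omega_\infty$ is its absolutely continuous subspace, which contains the four neighbor vectors $w$. So $\|\Omega^\dagger w\|\le\|w\|=\|\Omega_\infty^\dagger w\|$, and the weak convergence of $\Omega^\dagger w$ is strong. This gives $\mathcal T\to\mathcal T_\infty$ in $L^2$.

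**High-symmetry points.** Use even and odd combinations of the two neighbors along each axis. In this basis $Q$ has diagonal entries $\pm\cos K_\mu$ and off-diagonal entries of modulus $|\sin K_\mu|$. Eliminating the odd components leaves a $2\times2$ matrix with diagonal $A_x,A_y$ and off-diagonal $\gamma_-$. At $X$ and $M$ the source is even, with component $2\sqrt2$ along each axis where $k_\mu=\pi$. Inverting the matrix gives Eq. (7).

For $\varepsilon=\epsilon_q+4\to0$, Eq. (7) reduces to

$$\mathcal T\simeq-\frac4{\zeta^{-1}-j},\qquad j_M=\frac12,\qquad j_X=\frac1{1+\gamma_d}=\frac{\pi}{2\pi-4}.$$

Insert $g_{00}\simeq-[\ln(32/\varepsilon)+i\pi]/4\pi$ to get

$$\mathcal T=\frac{4\pi}{\ln(32/\varepsilon)+\pi(j-1)+i\pi}+O(\varepsilon\ln\varepsilon).$$

As $\beta\to\infty$, the variable $\beta\varepsilon$ becomes exponentially distributed, and its logarithm has mean $-C_E$. Expanding the denominator about this mean gives Eq. (8), with $c=\pi(j-1)$.

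The values quoted in the main text follow from Eq. (7) at $E=-2$, where $\gamma_s^{-1}\approx-0.649+2.001i$, $\gamma_p\approx-0.371-0.428i$ and $\gamma_d^{-1}\approx-1.620+0.501i$.
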